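\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Optimal Rate for Voting with Coarse Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung, Lui, and Pass showed that large elections can escape the Gibbard-Satterthwaite theorem when voters have coarse i.i.d.\ beliefs. Their strategy-proof rules are randomized, are only approximately Pareto efficient, and need coarse utilities. We determine, up to a constant factor, how many voters this approach requires. If beliefs have denominators at most $k$ and utilities have gaps of at least $\gamma$, then a strategy-proof rule can respect large majorities better than random dictatorship starting at $\Theta(k^2\min\{k,\log(1/\gamma)\})$ voters. Our rules are exactly Pareto efficient. With $O(k^3)$ voters they need no assumption on utilities, and can approximate plurality, Borda count, or instant-runoff voting. In the original model, where $\gamma=1/k$, we attain the optimal rate with a deterministic rule.
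\end{abstract}

\section{Introduction}

A central goal of social choice is to find a good voting rule under which nobody benefits from misreporting her preferences. With three or more candidates, this goal is blocked by the Gibbard-Satterthwaite theorem \cite{Gib73,Sat75} and its extension to randomized rules \cite{Gib77}. The obstacle remains if each voter believes that the other ballots are i.i.d.\ (independent and identically distributed). McLennan \cite{McL11} showed that the only anonymous Pareto efficient rule that is strategy-proof for all such beliefs is \emph{random dictatorship}, which elects the top choice of a random voter.

Leung, Lui, and Pass \cite{LLP15a} found a way out. They restrict voters to \emph{$\alpha$-coarse} beliefs, whose probabilities have a common denominator at most $1/\alpha$, and take the number $n$ of voters to be at least a polynomial in $1/\alpha$, called the \emph{rate}. For each $0<\delta<1/2$ they construct an anonymous strategy-proof rule with rate $O(\alpha^{-\lceil 1/(1/2-\delta)\rceil})$; their argument also works without rounding up the exponent. Except with probability $e^{-\Omega(n^{2\delta})}$, the winner is within $n^{1/2+\delta}$ top-choice votes of the plurality winner. The rule is randomized, it sometimes elects a Pareto dominated candidate, and it needs each voter's utilities to be at least $\alpha$ apart. No lower bound on the rate is given.

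\paragraph{Can the side conditions be removed?} We first show that neither the loss of efficiency nor the assumption on utilities is needed.

\begin{theorem}[Informal]
Plurality, Borda count, instant-runoff voting, and every other Pareto efficient hyperplane rule can be approximated, with exponentially small failure probability, by an anonymous and exactly Pareto efficient rule that is strategy-proof for all $\alpha$-coarse beliefs and all utility functions. The rate is $O(\alpha^{-3})$.
\end{theorem}

For plurality, we retain all the quantitative guarantees quoted above (Corollary~\ref{cor:plurality}). If we instead keep the coarse utilities of \cite{LLP15a}, we can dispense with randomness.

\begin{theorem}[Informal]
There is a deterministic, anonymous, Pareto efficient rule that is strategy-proof in the sense of \cite{LLP15a} with rate $O(\alpha^{-2}\log(1/\alpha))$, and that approximates plurality with high probability under every i.i.d.\ distribution of ballots.
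\end{theorem}

\paragraph{How many voters are needed?} Random dictatorship is strategy-proof for every $n$, so a lower bound must ask for something better. We ask for very little: for some $\theta\ge2/3$, a candidate who is the top choice of a $\theta$ fraction of the population should win with probability noticeably more than $\theta$. Both rates above are then optimal, and they are two cases of one formula.

\begin{theorem}[Informal]
Suppose beliefs have denominators at most $k$ and utilities have gaps of at least $\gamma\ge0$. The least number of voters for which a strategy-proof rule can improve on random dictatorship in this way is $\Theta(k^2\min\{k,\log(1/\gamma)\})$.
\end{theorem}

Throughout, the number of candidates is fixed, and we do not optimize the dependence on it. We have not been able to decide whether a deterministic anonymous Pareto efficient rule can handle \emph{all} utility functions at a polynomial rate.

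\subsection{Our Construction}

The rules of \cite{LLP15a} make the gain from lying exponentially small, and then outweigh it by occasionally running a ``punishing'' rule, an idea due to Birrell and Pass \cite{BP11}. This last step is what costs efficiency and requires gaps in the utilities.

\paragraph{Step 1: Cancelling the gain.} We split the voters at random into groups, and let each group test one linear inequality about the electorate. The acceptance probability of a test is a polynomial in the belief, and a voter's influence is proportional to its derivative. We perturb the majority test so that this derivative is exactly zero at every coarse belief. This takes about $\sum_r(r-r_0)^{-2}=O(k^3)$ voters, where $r$ ranges over the fractions with denominator at most $k$ and $r_0$ is the threshold of the test.

\paragraph{Step 2: Using coarse utilities.} When utilities have gaps, punishment is cheaper than cancellation. We keep it efficient by running it only among candidates who are somebody's top choice. To remove the randomness, we round lotteries to single winners in such a way that the rounding errors cancel in expectation.

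\paragraph{Why this is optimal.} Swapping two adjacent candidates on a ballot must leave the chances of a third candidate nearly unchanged. Along a line of beliefs, this forces a derivative to nearly vanish at all the Farey fractions. With too few voters the derivative is too smooth to be large in between, and we reach a contradiction in the manner of \cite{Gib77}.

\subsection{Other Related Work}

Majumdar and Sen \cite{MS04} study strategy-proofness for a given independent prior, and \cite{LLP15b} extends McLennan's theorem to approximately unanimous rules. Carroll \cite{Car13} bounds the gain from lying over all i.i.d.\ beliefs, and already uses vote counts as a substitute for coin tosses. Hyperplane rules were introduced in \cite{MPR13} as a geometric form of the generalized scoring rules of \cite{XC08}. Specifying a randomized test by Bernstein coefficients is standard for Bernoulli factories \cite{KO94}. Our rounding procedure is a many-candidate version of G\"unt\"urk's sigma-delta quantizer \cite{Gun03}, which G\"unt\"urk and Li \cite{GL21} applied to Bernstein polynomials.

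\subsection{Outline of Paper}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:rules} presents our voting rules, and Section~\ref{sec:lower} presents the matching impossibility result. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $\C$ be a set of $m\ge3$ candidates, listed in a fixed order, and let $\P$ be the set of rankings (strict total orders) of $\C$. We write $\Delta(S)$ for the distributions on $S$, and $\one_a$ for the point mass at $a$. An $n$-voter \emph{voting rule} is a map $v:\P^n\to\Delta(\C)$. It is \emph{anonymous} if it is invariant under permuting the voters. It is \emph{Pareto efficient} if it gives probability zero to $b$ whenever some $a$ is above $b$ on every ballot. In particular, a rule that always elects some voter's top choice is Pareto efficient. The \emph{empirical distribution} $x\in\Delta(\P)$ of a profile records the fraction of voters with each ranking.

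\subsection{Strategy-Proofness with respect to Coarse Beliefs}

A \emph{belief} is a distribution $\phi\in\Delta(\P)$. Let $\Phi_k$ be the set of beliefs whose probabilities are all multiples of $1/q$ for some integer $q\le k$. The $\alpha$-coarse beliefs of \cite{LLP15a} are exactly those in $\Phi_{\lfloor1/\alpha\rfloor}$. A utility function $u:\C\to[0,1]$ is \emph{consistent} with a ranking $P$ if it strictly decreases along $P$. Such a function is \emph{$\gamma$-coarse} if its values are at least $\gamma$ apart; for $\gamma=0$ this is no restriction.

\begin{definition}[$(k,\gamma)$-strategy-proof]
A rule $v$ is \emph{$(k,\gamma)$-strategy-proof} if for every voter $i$, all $P,P'\in\P$, every $\phi\in\Phi_k$, and every $\gamma$-coarse $u$ consistent with $P$,
\[
\E[u(v(\vec P_{-i},P))]\ge\E[u(v(\vec P_{-i},P'))],\qquad\text{where }\vec P_{-i}\sim\phi^{n-1}.
\]
\end{definition}

A rule defined for all $n$ is \emph{large-scale strategy-proof with rate $p$} if it is $(\lfloor1/\alpha\rfloor,\alpha)$-strategy-proof whenever $n\ge p(1/\alpha)$. This is the definition of \cite{LLP15a}, except that $p$ need not be a polynomial. We add \emph{for all utilities} if the second parameter can be taken to be $0$.

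\begin{definition}[$(\theta,\eps)$-majoritarian]
A rule is \emph{$(\theta,\eps)$-majoritarian} if the following holds for every $\psi\in\Delta(\P)$ and $a\in\C$: if $\psi$ ranks $a$ first with probability at least $\theta$, then $a$ wins with probability at least $\theta+\eps$ on a profile drawn from $\psi^n$.
\end{definition}

We use Chernoff and Hoeffding bounds, which also hold for sampling without replacement \cite{Hoe63}. We also use that the mass function of $\Bin(N,\rho)$ is unimodal, that its maximum is $O((N\rho(1-\rho))^{-1/2})$, and that its value at $j$ is $O(\min\{j,N-j\}^{-1/2})$. Implied constants may depend on $m$ and on objects declared to be fixed.

\section{Pareto Efficient Strategy-Proof Voting at the Optimal Rate}\label{sec:rules}

\subsection{Arbitrary Utilities}\label{sec:all}

For $\lambda\in\Z^{\P}$ and $y\in\Delta(\P)$, write $\lambda(y)=\sum_P\lambda(P)y(P)$. A map $f:\Delta(\P)\to\Delta(\C)$ is a \emph{hyperplane rule} if there is a finite set $H\subseteq\Z^{\P}$, closed under negation, such that $f(y)$ depends only on the set $\{\lambda\in H:\lambda(y)>0\}$. It is Pareto efficient if $f(y)$ avoids every candidate who is dominated on the support of $y$. Examples include plurality, Borda count, instant-runoff voting, and Copeland's rule, with ties broken in a fixed order.

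\begin{theorem}\label{thm:cubic}
Fix a Pareto efficient hyperplane rule $f$. There is a constant $C$ such that, whenever $0<\tau\le1/k$, $n\ge Ck^3$, and $n\tau^2\ge C\ln n$, some anonymous $n$-voter rule $v$ has the following properties:
\begin{enumerate}
\item $v$ is $(k,0)$-strategy-proof.
\item $v$ is Pareto efficient.
\item On every profile, with probability $1-e^{-\Omega(n\tau^2)}$, $v$ draws the winner from $f(z)$ for some $z$ at distance $O(\tau)$ from the empirical distribution.
\end{enumerate}
\end{theorem}

A \emph{test} is a randomized procedure that reads the ballots of $s$ voters and accepts or rejects. It is \emph{$k$-blind} if, whenever all ballots but one are drawn i.i.d.\ from a belief in $\Phi_k$, the acceptance probability does not depend on the remaining ballot.

\begin{lemma}\label{lem:tests}
Fix $\lambda\in\Z^{\P}$, $P\in\P$, $\eta>0$, and an integer $J\ge1$. Let $n,k,\tau$ be as in Theorem~\ref{thm:cubic}, with $C$ sufficiently large. There are $k$-blind tests on $s=\lfloor n/J\rfloor$ voters that behave as follows on a uniformly random set of $s$ voters from any $n$-voter profile with empirical distribution $x$:
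\begin{enumerate}
\item With probability $1-e^{-\Omega(n\tau^2)}$, the \emph{sign test for $\lambda$} accepts if $\lambda(x)\ge\tau$, and rejects if $\lambda(x)\le\tau/4$.
\item The \emph{detector for $P$} never accepts if $x(P)=0$, and accepts with probability $1-e^{-\Omega(n\tau^2)}$ if $x(P)\ge\eta\tau$.
\end{enumerate}
\end{lemma}

Let $J=|H|+m!+1$. The rule $v$ proceeds as follows.
\begin{description}
\item[Stage 1:] Split the voters at random into $J-1$ groups of size $s$ and a reserve. Run the sign test for each $\lambda\in H$ and the detector for each $P\in\P$, each on its own group.
\item[Stage 2:] Call $y\in\Delta(\P)$ \emph{admissible} if it is supported on detected rankings and $\lambda(y)>0$ for every accepted $\lambda$. If an admissible $y$ exists, pick one as a function of the test results and draw the winner from $f(y)$. Otherwise run random dictatorship on the reserve.
\end{description}

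See \ref{app:cubic} for the proofs of Lemma~\ref{lem:tests} and Theorem~\ref{thm:cubic}.

\begin{corollary}\label{cor:plurality}
Fix $0<\delta<1/2$. There is an anonymous Pareto efficient rule that is large-scale strategy-proof for all utilities with rate $O(\alpha^{-\max\{3,\,1/(1/2-\delta)\}})$. With probability $1-e^{-\Omega(n^{2\delta})}$, its winner is within $n^{1/2+\delta}$ top-choice votes of the plurality winner.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:cubic} to plurality, with $\tau=cn^{\delta-1/2}$ for a small constant $c$ and $k=\lfloor\min\{1/\tau,(n/C)^{1/3}\}\rfloor$. For the finitely many $n$ not covered, use random dictatorship.
\end{proof}

\subsection{Coarse Utilities}\label{sec:coarse}

\begin{theorem}\label{thm:coarse}
There is a constant $C$ such that, whenever $0<\gamma\le1/2$ and $n\ge Ck^2\ln(1/\gamma)$, some anonymous Pareto efficient $n$-voter rule is $(k,\gamma)$-strategy-proof and elects any candidate with more than $(\frac12+\frac1{4k})n$ top-choice votes with probability $1-e^{-\Omega(n/k^2)}$.
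\end{theorem}

Let $U$ be the set of candidates with at least two top-choice votes, and let $N_{ab}$ be the number of ballots with $a$ above $b$. A \emph{duel with quota $j$} draws $(a,b)$ uniformly from $U\times U$, and elects $a$ if $N_{ab}>j$ and $b$ otherwise. Set
\[
h=\lfloor n/2+n/(4k)\rfloor,\qquad w=\lfloor n/(8k)\rfloor,\qquad \eps=e^{-n/(64k^2)}.
\]
The rule runs one of four branches.
\begin{enumerate}
\item With probability $1-3\eps$, elect the $a\in U$ that has $N_{ab}>h$ for all other $b\in U$. If there is none, elect a random member of $U$.
\item With probability $\eps$, run a duel whose quota is uniform in $\{h-w,h+w\}$.
\item With probability $\eps$, run a duel whose quota is uniform in $\{0,\dots,n-1\}$.
\item With probability $\eps$, run random dictatorship.
\end{enumerate}
The quotas in the second branch surround the threshold $h$. A voter with a coarse belief is therefore much more likely to be pivotal there, where lying hurts her, than in the first branch. See \ref{app:coarse} for the proof.

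\subsection{A Deterministic Rule}\label{sec:det}

\begin{theorem}\label{thm:det}
There is a constant $c>0$ such that, for all sufficiently large $n$ and $k=\lfloor c\sqrt{n/\ln n}\rfloor$, some deterministic anonymous $n$-voter rule $v$ has the following properties:
\begin{enumerate}
\item $v$ is $(k,1/k)$-strategy-proof.
\item $v$ is Pareto efficient.
\item For every $\psi\in\Delta(\P)$, with probability $1-O(n^{-1/8})$ over a profile drawn from $\psi^n$, the winner is within $O(\sqrt{n\ln n})$ top-choice votes of the plurality winner.
\end{enumerate}
Using plurality for small $n$, we obtain a deterministic rule that is large-scale strategy-proof with rate $O(\alpha^{-2}\log(2/\alpha))$.
\end{theorem}

The rule is described and analyzed in \ref{app:det}.

\section{Impossibility of Strategy-Proofness with Fewer Voters}\label{sec:lower}

In this section we write $\ell=\min\{k,\ln(1/\gamma)\}$, where $\ln(1/0)=\infty$. The lower bound assumes neither anonymity nor Pareto efficiency.

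\begin{theorem}\label{thm:lower}
Fix $\theta\in[2/3,1)$ and $\eps>0$. There is a constant $c>0$ such that, if $\ell\ge1/c$, every $(k,\gamma)$-strategy-proof $(\theta,\eps)$-majoritarian rule has $n\ge ck^2\ell$ voters.
\end{theorem}

Given a rule, let $F_a(\phi)$ be the probability that $a$ wins on a profile drawn from $\phi^n$. The main step is the following lemma.

\begin{lemma}\label{lem:limit}
Let $P'$ be obtained from $P$ by swapping adjacent candidates $a$ and $b$, and let $z\notin\{a,b\}$. Fix rational beliefs $\phi_0,\phi_1$ of full support such that $\phi_1-\phi_0$ is a positive multiple of $\one_{P'}-\one_P$. Along any sequence of $(k,\gamma)$-strategy-proof rules with $\ell\to\infty$ and $n=o(k^2\ell)$, we have $F_z(\phi_1)-F_z(\phi_0)\to0$.
\end{lemma}

Following \cite{Gib77}, a rule is \emph{pairwise responsive} if swapping two adjacent candidates on one ballot never changes the probability of a third candidate.

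\begin{lemma}\label{lem:responsive}
Let $w$ be an anonymous pairwise responsive $N$-voter rule, and let $1\le s\le N/3$. There is a profile in which $N-s$ voters have the same top choice, and this candidate wins with probability at most $1-s/N$.
\end{lemma}

Both lemmas are proved in \ref{app:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the theorem fails, there is a sequence of $(\theta,\eps)$-majoritarian rules as in Lemma~\ref{lem:limit}. Choose a rational $\theta'=1-s/N$ with $\theta<\theta'<\min\{1,\theta+\eps\}$, and a rational $\eta>0$ with $(1-\eta)\theta'\ge\theta$. Let $\upsilon$ be the uniform belief. Each rule in the sequence defines an anonymous $N$-voter rule, which maps a profile with empirical distribution $x$ to $F((1-\eta)x+\eta\upsilon)$.

A subsequence of these $N$-voter rules converges to a rule $w$, which is pairwise responsive by Lemma~\ref{lem:limit}. Under $w$, any candidate with $N-s$ top-choice votes wins with probability at least $\theta+\eps>1-s/N$. This contradicts Lemma~\ref{lem:responsive}.
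\end{proof}

\begin{corollary}
Fix $\theta\in[2/3,1)$ and $0<\eps<1-\theta$. For sufficiently large $\ell$, the least $n$ for which a $(k,\gamma)$-strategy-proof $(\theta,\eps)$-majoritarian rule exists is $\Theta(k^2\ell)$. The upper bound is attained by anonymous Pareto efficient rules.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, use Theorem~\ref{thm:coarse} if $\ln(1/\gamma)\le k$, and otherwise Theorem~\ref{thm:cubic} for plurality with $\tau=1/k$. Both rules are $(\theta,\eps)$-majoritarian by Hoeffding's inequality.
\end{proof}

The rule of Theorem~\ref{thm:det} is also $(\theta,\eps)$-majoritarian for large $n$. Taking $\gamma=\alpha$ shows that its rate is optimal, even among randomized rules.

\begin{thebibliography}{LLP15b}
\bibitem[BP11]{BP11} E.~Birrell and R.~Pass, \emph{Approximately strategy-proof voting}, IJCAI, 2011.
\bibitem[Car13]{Car13} G.~Carroll, \emph{A quantitative approach to incentives: Application to voting rules}, manuscript, 2013.
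\bibitem[Gib73]{Gib73} A.~Gibbard, \emph{Manipulation of voting schemes: A general result}, Econometrica 41 (1973).
\bibitem[Gib77]{Gib77} A.~Gibbard, \emph{Manipulation of schemes that mix voting with chance}, Econometrica 45 (1977).
\bibitem[GL21]{GL21} C.~S.~G\"unt\"urk and W.~Li, \emph{Approximation with one-bit polynomials in Bernstein form}, arXiv:2112.09183.
\bibitem[G\"un03]{Gun03} C.~S.~G\"unt\"urk, \emph{One-bit sigma-delta quantization with exponential accuracy}, Comm.\ Pure Appl.\ Math.\ 56 (2003).
\bibitem[Hoe63]{Hoe63} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J.~Amer.\ Statist.\ Assoc.\ 58 (1963).
\bibitem[Hof52]{Hof52} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J.~Res.\ Nat.\ Bur.\ Standards 49 (1952).
\bibitem[KO94]{KO94} M.~S.~Keane and G.~L.~O'Brien, \emph{A Bernoulli factory}, ACM Trans.\ Model.\ Comput.\ Simul.\ 4 (1994).
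\bibitem[LLP15a]{LLP15a} S.~Leung, E.~Lui, and R.~Pass, \emph{Voting with coarse beliefs}, ITCS, 2015; arXiv:1405.5827.
\bibitem[LLP15b]{LLP15b} S.~Leung, E.~Lui, and R.~Pass, \emph{Stronger impossibility results for strategy-proof voting with i.i.d.\ beliefs}, arXiv:1504.02514.
\bibitem[McL11]{McL11} A.~McLennan, \emph{Manipulation in elections with uncertain preferences}, J.~Math.\ Econom.\ 47 (2011).
\bibitem[MPR13]{MPR13} E.~Mossel, A.~D.~Procaccia, and M.~Z.~R\'acz, \emph{A smooth transition from powerlessness to absolute power}, J.~Artificial Intelligence Res.\ 48 (2013).
\bibitem[MS04]{MS04} D.~Majumdar and A.~Sen, \emph{Ordinally Bayesian incentive compatible voting rules}, Econometrica 72 (2004).
\bibitem[Sat75]{Sat75} M.~A.~Satterthwaite, \emph{Strategy-proofness and Arrow's conditions}, J.~Econom.\ Theory 10 (1975).
\bibitem[XC08]{XC08} L.~Xia and V.~Conitzer, \emph{Generalized scoring rules and the frequency of coalitional manipulability}, EC, 2008.
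\end{thebibliography}

\appendix
\renewcommand\thesection{Appendix \Alph{section}}

\section{Proofs for Section~\ref{sec:all}}\label{app:cubic}

Write a polynomial of degree at most $s$ as $T(p)=\sum_jT_j\binom sjp^j(1-p)^{s-j}$, and call the $T_j$ its \emph{Bernstein coefficients}. If they lie in $[0,1]$, they define a test on $s$ bits, which accepts with probability $T_j$ when $j$ bits are ones. If $s-1$ of the bits are i.i.d.\ with mean $p$, changing the remaining bit from $0$ to $1$ changes the acceptance probability by $T'(p)/s$.

\begin{lemma}\label{lem:coeff}
Suppose $E(0)=0$ and $E'(p)=W(p,1-p)$, where $W$ is homogeneous of degree $s-1\ge1$. Then $|E_j|\le sM$ for all $j$, where $M$ is the maximum of $|W(p,q)|$ over complex $p,q$ with $|p|+|q|=1$.
\end{lemma}

\begin{proof}
Write $W=\sum_jW_j\binom{s-1}jp^jq^{s-1-j}$, and let $\rho=j/(s-1)$. Cauchy's estimate on $|p|=\rho$, $|q|=1-\rho$ gives $|W_j|\Pr[\Bin(s-1,\rho)=j]\le M$. Since $j$ is the mode, this probability is at least $1/s$. Finally, $E_j=(W_0+\dots+W_{j-1})/s$.
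\end{proof}

For a polynomial $h(u)=\sum_jh_ju^j$, let $\hat h(u)=\sum_j|h_j|u^j$.

\begin{lemma}\label{lem:h}
Let $b>0$, let $B\subseteq[b,1]$ be finite and nonempty, and let $N\ge12\sigma$, where $\sigma=\sum_{r\in B}1/r$. There is a real polynomial $h$ of degree at most $N/3$ such that $h=1$ on $B$ and
\[
e^{-Nu}\,\hat h(u)\le e^{1-Nb/8}\qquad\text{for all }u\ge0.
\]
\end{lemma}

\begin{proof}
Let $u_0=b/2$ and $D=\lfloor Nu_0/2\rfloor$. If $D=0$, take $h=1$. Otherwise let $R(u)=\prod_{r\in B}(1-u/r)$, let $A$ consist of the terms of degree less than $D$ in the power series of $1/R$, and let $h=1-RA$. Then $h=1$ on $B$, and $\deg h\le\sigma+D\le N/3$.

The coefficients of $1/R$ are nonnegative, so $A(u_0)\le1/R(u_0)\le e^{2\sigma u_0}$. Also $\hat R(u)\le e^{\sigma u}$. The polynomial $h$ has no terms of degree less than $D$, and $\hat h\le\hat RA$ on $[0,\infty)$. For $u\ge u_0$ we use $A(u)\le(u/u_0)^DA(u_0)$, and for $u\le u_0$ we use $\hat h(u)\le(u/u_0)^D\hat h(u_0)$. In both cases,
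\[
\hat h(u)\le e^{\sigma u+3\sigma u_0}(u/u_0)^D.
\]
Now $(u/u_0)^D\le e^{Du/u_0-D}\le e^{Nu/2-D}$, and $3\sigma u_0-D\le1-Nu_0/4$. The bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Let $N=\lfloor(s-1)/5\rfloor=\Theta(n)$.

\paragraph{The sign test.} Let $\Lambda=\max_Q|\lambda(Q)|$. Independently convert each ballot $Q$ into a bit whose mean $p$ satisfies $2p-1=(\lambda(Q)-\tau/2)/(\Lambda+1)$. Under a belief in $\Phi_k$ the bits are i.i.d., and their mean $p$ satisfies $(2p-1)^2\in B$, where
\[
B=\Big\{\Big(\frac{j/q-\tau/2}{\Lambda+1}\Big)^2:\ 1\le q\le k,\ |j|\le\Lambda q\Big\}.
\]
For $j\ne0$ we have $|j/q-\tau/2|\ge|j|/(2q)\ge\tau/2$. So we can take $b=\tau^2/(4(\Lambda+1)^2)$, and
\[
\sigma=O\Big(\tau^{-2}+\sum_{q\le k}\sum_{j\ge1}q^2/j^2\Big)=O(\tau^{-2}+k^3).
\]
For large $C$, Lemma~\ref{lem:h} applies and provides a polynomial $h$.

Let $M(p)=\Pr[\Bin(2N+1,p)>N]$. This polynomial describes the test that takes the majority of $2N+1$ randomly chosen bits, and $M'(p)=\kappa(4p(1-p))^N$ with $\kappa\le s$. Define $E$ by $E(0)=0$ and $E'(p)=M'(p)h((2p-1)^2)$. Then $E'(p)=W(p,1-p)$ for
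\[
W(p,q)=\kappa(4pq)^N\sum_jh_j(p-q)^{2j}(p+q)^{s-1-2N-2j},
\]
where every exponent of $p+q$ is at least $2N$. Suppose $|p|+|q|=1$, and put $u=|p-q|^2$. The parallelogram law gives $|4pq|+|p+q|^2+u=2$, so $|4pq|\,|p+q|^2\le(1-u/2)^2\le e^{-u}$. Hence $|W|\le se^{-Nu}\hat h(u)$. By Lemmas~\ref{lem:coeff} and~\ref{lem:h},
\[
|E_j|\le\eps:=s^2e^{1-Nb/8}=e^{-\Omega(n\tau^2)},
\]
where we used $n\tau^2\ge C\ln n$.

The sign test is given by $T=(M-E+\eps)/(1+2\eps)$. Its Bernstein coefficients lie in $[0,1]$ and are within $2\eps$ of those of $M$. Its derivative vanishes whenever $(2p-1)^2\in B$, so it is $k$-blind. If $\lambda(x)\ge\tau$ or $\lambda(x)\le\tau/4$, then the mean bit of the electorate is $\Omega(\tau)$ above or below $1/2$, respectively. Hoeffding's inequality, applied to the coins and to the sampling, gives Property~1.

\paragraph{The detector.} A voter's bit is now $1$ exactly when her ballot is $P$. Apply Lemma~\ref{lem:h} with $B=\{j/q:1\le j\le q\le k\}$, $b=1/k$, and $\sigma\le k^3$. Let $M(p)=\Pr[\Bin(N+2,p)\ge2]$, so that $M'(p)=\kappa p(1-p)^N$ with $\kappa=(N+1)(N+2)\le s^2$. Define $E(0)=0$ and $E'=M'h$. Here
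\[
W(p,q)=\kappa pq^N\sum_jh_jp^j(p+q)^{s-2-N-j},
\]
and $|q|^N\le e^{-N|p|}$ when $|p|+|q|=1$. Hence $|E_j|\le\eps':=s^3e^{1-N/(8k)}=e^{-\Omega(n\tau^2)}$.

Both $M$ and $E$ have a double zero at $0$, so their Bernstein coefficients with $j\le1$ vanish. For $j\ge2$ and large $C$, we have $M_j\ge\kappa/(s(s-1))\ge1/25>\eps'$. Thus $T=(M-E)/(1+\eps')$ defines a test that never accepts the all-zero input, and whose coefficients are within $2\eps'$ of those of $M$. Its derivative vanishes on $B\cup\{0\}$, so it is $k$-blind. If $x(P)\ge\eta\tau$, then $N+2$ random voters include two with ballot $P$ with probability $1-e^{-\Omega(n\tau^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The random split makes $v$ anonymous. For Property~1, fix a voter with a belief in $\Phi_k$, and condition on the split. The test results and the ballots of the reserve are independent. If she belongs to a test group, then by blindness her report does not affect their joint distribution. If she belongs to the reserve, her report matters only when she is the dictator. In neither case can she gain.

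For Property~2, every detected ranking occurs in the profile. A candidate who is dominated in the profile is therefore dominated on the support of any admissible $y$, and is nobody's top choice.

For Property~3, let $\Lambda\ge1$ bound the entries of all $\lambda\in H$, and take $\eta=1/(8\Lambda m!)$. With probability $1-e^{-\Omega(n\tau^2)}$, all tests behave as in Lemma~\ref{lem:tests}; assume that they do. The undetected rankings have total mass less than $\tau/(8\Lambda)$ under $x$. Moving this mass to a detected ranking changes each $\lambda(x)$ by less than $\tau/4$, and so produces an admissible distribution.

Let $y$ be the admissible distribution chosen by $v$, and let $H_y=\{\lambda\in H:\lambda(y)\le0\}$. Every $\lambda\in H_y$ was rejected, so $\lambda(x)<\tau$. Hoffman's bound \cite{Hof52} states that the distance from a point to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. There are finitely many possible sets $H_y$. Hence some $z_0\in\Delta(\P)$ within $O(\tau)$ of $x$ has $\lambda(z_0)\le0$ for all $\lambda\in H_y$. Since $H=-H$, every $\lambda\in H$ has the same sign at $z=(1-\tau)z_0+\tau y$ as at $y$. Thus $f(y)=f(z)$, and $z$ is within $O(\tau)$ of $x$.
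\end{proof}

\section{Proof for Section~\ref{sec:coarse}}\label{app:coarse}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
The rule is anonymous and always elects somebody's top choice. A candidate with more than $h$ top-choice votes wins the first branch. It remains to prove strategy-proofness. For large $C$ we have $\eps\le\gamma/(2m^2)$.

Fix a voter with belief $\phi\in\Phi_k$, and let $T$ be the set of candidates whom $\phi$ ranks first with positive probability. Whatever she reports, $U\subseteq T$ with probability one. So a lie that changes neither her top choice nor her ranking of $T$ has no effect. Consider any other lie.

For every report, $U=T$ except with probability $\beta=mne^{-(n-2)/k}$. Since $n/k=\Omega(\sqrt{Cn})$, we have $2\beta\le\eps^2/n\le\eps\gamma/(m^2n)$ for large $C$. It therefore suffices to show that the lie costs at least $\eps\gamma/(m^2n)$ under the rule in which $U$ is replaced by $T$. In that rule, lying never helps in branches 2, 3, or 4. Changing the ranking of $T$ costs at least $\eps\gamma/(m^2n)$ in branch 3, and changing the top choice costs at least $\eps\gamma/n$ in branch 4.

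We finish by showing that branch 2 offsets branch 1. For an ordered pair $(a,b)$ in $T$, let $\mu_{ab}(j)$ be the probability that exactly $j$ other voters rank $a$ above $b$. Summing over the ordered pairs that the lie reverses, the gain in branch 1 is at most $\sum\mu_{ab}(h)$, while the loss in branch 2 is at least
\[
\frac{\eps\gamma}{2m^2}\sum\big(\mu_{ab}(h-w)+\mu_{ab}(h+w)\big).
\]
Let $p$ be the probability that $\phi$ ranks $a$ above $b$. If $p\in\{0,1\}$, then $\mu_{ab}(h)=0$. Otherwise,
\[
\ln\frac{\mu_{ab}(j+1)}{\mu_{ab}(j)}=g(p)-g\Big(\frac{j+1}n\Big),\qquad\text{where }g(t)=\ln\frac t{1-t}\text{ and }g'\ge4.
\]
By coarseness, $p\le\frac12$ or $p\ge\frac12+\frac1{2k}$. For $h-w\le j<h+w$, the ratio $(j+1)/n$ lies in $[\frac12+\frac1{8k},\frac12+\frac3{8k}]$. So $\mu_{ab}$ grows by a factor of at least $e^{1/(2k)}$ at each step from $h$ to one of $h\pm w$. Since $e^{-w/(2k)}\le\eps^2\le\eps\gamma/(2m^2)$, the loss is at least the gain.
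\end{proof}

\section{Proofs for Section~\ref{sec:det}}\label{app:det}

We begin with the rounding procedure, which adapts the filters of \cite{Gun03}.

\begin{lemma}\label{lem:round}
There is a constant $A$ such that the following holds for all sufficiently large integers $B$, with $\eps=A/B$. Let $U\subseteq\C$, and let $\pi_0,\pi_1,\ldots\in\Delta(U)$ have all coordinates at least $\eps/m^2$. Then there are $w_0,w_1,\ldots\in U$ such that the errors $\xi_i=\pi_i-\one_{w_i}$, with $\xi_i=0$ for $i<0$, satisfy:
\begin{enumerate}
\item All sums of consecutive $\xi_i$ have norm $O(1)$.
\item If $I$ is an integer shift of a binomial variable of variance $V\ge4$, then $\|\E\,\xi_I\|=O((B/\sqrt V)^{16})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\{1,B,2B,\dots,15B\}$, let $d_j$ be the Lagrange weights such that $g(0)=\sum_jd_jg(j)$ for every polynomial $g$ of degree at most $15$. Then $\sum_jd_j=1$, and the product formula for the weights gives $\nu:=\sum_{j\ne1}|d_j|=O(1/B)$. Choose $A$ so that $\eps\ge m^3\nu$. Set $e_i=0$ for $i<0$, and for $i\ge0$ define
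\[
y_i=\pi_i+\sum_jd_je_{i-j},\qquad w_i=\text{the first largest coordinate of }y_i,\qquad e_i=y_i-\one_{w_i}.
\]
We claim that the coordinates of $e_i$ sum to $0$ and are at least $-1$, and hence are at most $m-1$. By induction, the coordinates of $y_i$ sum to $1$ and are at least $\eps/m^2-(1+\nu)-\nu(m-1)\ge-1$. The largest one is positive, which proves the claim.

Now $\xi_i=e_i-\sum_jd_je_{i-j}$, and the polynomial $D(X)=1-\sum_jd_jX^j$ is divisible by $(1-X)^{16}$. The coefficients of $D(X)/(1-X)$ have absolute sum at most $\sum_jj|d_j|=O(1)$. So $\xi$ is the first difference of a bounded sequence, which gives Property~1.

Each further division by $1-X$ multiplies this absolute sum by at most $15B$. So $\xi$ is the $16$th difference of a sequence of size $O(B^{16})$. The mass function of $I$ is a shifted convolution of $16$ binomial mass functions of variance $\Omega(V)$. By unimodality, the first difference of each has $\ell_1$-norm $O(V^{-1/2})$. Summing by parts $16$ times gives Property~2.
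\end{proof}

\paragraph{The rule.} Let $B=\lceil n^{1/8}\rceil$, $\eps=A/B$, and $s=\lfloor n^{1/4}\rfloor$. For a nonempty $U\subseteq\C$, a \emph{histogram} $x$ assigns counts summing to $n$ to the rankings of $U$. Let $t_b$ be the number of top-choice votes for $b$ in $x$. Let $a(x)$ be the first candidate in $U$ with $t_{a(x)}\ge\max_bt_b-n/(2k)$.

The lottery $\pi(x)$ elects $a(x)$ with probability $1-\eps$. Otherwise it draws a pair uniformly from $U\times U$ and lets a random ballot of $x$ choose between the two. Every coordinate of $\pi(x)$ is at least $\eps/m^2$.

A ranking is \emph{frequent} if its count is at least $s$. If fewer than two rankings are frequent, set $w(x)=a(x)$. Otherwise let $P,Q$ be the first two frequent rankings in a fixed order. The \emph{line} of $x$ consists of the histograms that agree with $x$ outside $\{P,Q\}$ and in which $P$ and $Q$ are frequent. Distinct lines are disjoint. Order each line by the count of $P$, and apply Lemma~\ref{lem:round} to its lotteries, repeating the last one forever. This defines $w(x)$ for all histograms.

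Call $x$ \emph{special} if $\min_bt_b=s+j$ for some $1\le j\le|U|$. Given a profile, the rule proceeds as follows.
\begin{description}
\item[Stage 1:] Let $U$ be the set of candidates with at least two top-choice votes, and let $x$ be the histogram of the ballots restricted to $U$.
\item[Stage 2:] If $x$ is not special, elect $w(x)$.
\item[Stage 3:] If $x$ is special, let $b$ be the $j$th member of $U$. If exactly one voter has a top choice outside $U$, and $b$ is her highest-ranked member of $U$, elect her top choice. Otherwise elect $b$.
\end{description}
Stage 3 is rarely reached. It deters lies that leave the ranking of $U$ unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The rule is anonymous and always elects somebody's top choice, which gives Property~2.

For Property~1, fix a voter with belief $\phi\in\Phi_k$, and let $T$ be the set of candidates whom $\phi$ ranks first with positive probability. As before, $U\subseteq T$. If $|T|=1$, the outcome is fixed. If a lie changes neither her top choice nor her ranking of $T$, it has no effect. Two cases remain, both with $|T|\ge2$.

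\paragraph{Case 1: The lie changes her ranking of $T$.} Let $x$ be the histogram of the ballots restricted to $T$. We first show that, for every report, the distribution of the winner is within $O(n^{-2})$ of $\E\,\pi(x)$.

Let $\bar\phi$ be the restriction of $\phi$ to $T$. Its support $S$ has at least two rankings, each of probability at least $1/k$. Let $\mathcal G$ be the event that each $R\in S$ occurs at least $n\bar\phi(R)/2$ times among the other voters. Since $n/k\ge\sqrt n$, this event fails with probability $e^{-\Omega(\sqrt n)}$. On $\mathcal G$, we have $U=T$, the histogram is not special, and the frequent rankings are exactly those in $S$.

Let $P,Q$ be the first two rankings in $S$. Condition on the other voters' counts outside $\{P,Q\}$, taking values compatible with $\mathcal G$. This determines a line. The count of $P$ is a shifted binomial of variance at least
\[
\frac n2\cdot\frac{\bar\phi(P)\bar\phi(Q)}{\bar\phi(P)+\bar\phi(Q)}\ge\frac n{4k}\ge\frac{\sqrt n}4.
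\]
By Lemma~\ref{lem:round}, the expected rounding error is $O((n^{1/8}/n^{1/4})^{16})=O(n^{-2})$. Averaging over the conditioning, and adding $O(\Pr[\text{not }\mathcal G])$, proves the assertion.

Any two top-choice probabilities under $\phi$ are equal or differ by at least $1/k$. If $c$ is small, then with probability $1-O(n^{-2})$ every $t_b$ is within $n/(8k)$ of $n$ times the corresponding probability. In that event $a(x)$ is the first candidate with the largest top-choice probability, whatever she reports. So the lie gains $O(n^{-2})$ from this part of $\pi$. In the pairwise part of $\pi$, it loses at least $\eps/(km^2n)=\Omega(n^{-13/8})$. For large $n$, the lie is unprofitable.

\paragraph{Case 2: The lie changes her top choice but not her ranking of $T$.} Let $a$ be her favorite member of $T$, and suppose it is the $j$th member. Let $n_b$ be the number of other voters whose top choice is $b$. Then $t_a=n_a+1$, and $t_b=n_b$ for $b\ne a$. Let $\mathcal B$ be the event that $n_b\le1$ for some $b\in T$, and let $\mathcal S$ be the event that $\min_{b\in T}t_b=s+j$. These events are disjoint.

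Outside $\mathcal B$, both reports give $U=T$ and the same histogram. On $\mathcal S$, the winner is her reported top choice. Outside $\mathcal B\cup\mathcal S$, the winner is the same for both reports. So the lie costs at least $\Pr[\mathcal S]/k-\Pr[\mathcal B]$.

Take the most likely vector $(n_b)$ in $\mathcal B$; its probability is at least $n^{-m}\Pr[\mathcal B]$. Move votes one at a time from its largest coordinate to each $b$ with $t_b<s+j$, until $t_b=s+j$. This takes between $s-1$ and $m(s+m)$ moves, and ends in $\mathcal S$. Each move multiplies the multinomial probability by at least $n/(2m(s+m)k)\ge2$. Hence $\Pr[\mathcal S]\ge2^{s-1}n^{-m}\Pr[\mathcal B]\ge k\Pr[\mathcal B]$. This proves Property~1.

\paragraph{Accuracy.} Restricting to $U$ changes the top choice of at most $m$ ballots. So $a(x)$ is within $n/(2k)+m$ top-choice votes of the plurality winner, and it suffices to bound the probability that the winner is not $a(x)$. If $x$ is special, some candidate has between $s-m$ and $s+m$ top-choice votes in the profile. Under any $\psi$, this has probability $O(s^{-1/2})$.

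Next fix a set $U$ and a pair $P,Q$, restrict the ballots to $U$, and condition on the counts outside $\{P,Q\}$. This selects at most one line with first frequent rankings $P,Q$. The count of $P$ is binomial, and its mass function is unimodal and $O(s^{-1/2})$ on this line. The line splits into $O(1)$ intervals on which $a(x)$ is constant. On an interval where $a(x)=a$, the indicator of $w_i\ne a$ equals $1-\pi_i(a)+\xi_i(a)\le\eps+\xi_i(a)$. By the first property in Lemma~\ref{lem:round} and summation by parts, the interval contributes at most $\eps+O(s^{-1/2})=O(n^{-1/8})$ to the probability that $w(x)\ne a(x)$. A union bound over $U,P,Q$ gives Property~3.
\end{proof}

\section{Proofs for the Impossibility Result (Theorem~\ref{thm:lower})}\label{app:lower}

The \emph{Farey fractions} of order $K$ are the fractions in $[0,1]$ with denominator at most $K$. A \emph{gap} is an interval between consecutive ones. It is classical that a gap whose endpoints have reduced denominators $q\le q'$ has length $g=1/(qq')$, and that $q+q'>K$. In particular,
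\[
K^{-2}\le g\le\min\{1/K,\ 2/(qK)\}.
\]

\begin{lemma}\label{lem:farey}
The sum of $(Kg)^{5/2}$ over all gaps is $O(1)$. Every interval $I\subseteq[0,1]$ of length $40/K$ contains at least $K/13$ Farey fractions of order $K$.
\end{lemma}

\begin{proof}
At most $4q$ gaps have smaller denominator $q$, and $\sum_q4q(2/q)^{5/2}$ converges. This proves the first statement.

The gaps contained in $I$ have total length at least $38/K$. At most $1+4^{i+1}|I|$ fractions in $I$ have denominator in $[2^i,2^{i+1})$. So the gaps in $I$ with $q\le K/64$ have total length at most
\[
\sum_{2^i\le K/64}(1+4^{i+1}|I|)\frac4{2^iK}\le\frac8K+\frac{|I|}2=\frac{28}K.
\]
The other gaps in $I$ each have length at most $128/K^2$, so there are at least $10K/128>K/13$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Say that $a$ is above $b$ in $P$. Let $\phi_t=(1-t)\phi_0+t\phi_1$ and $G(t)=F(\phi_t)$, a vector of polynomials. Let $Q$ be a common denominator of $\phi_0$ and $\phi_1$, and put
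\[
K=\lfloor k/Q\rfloor,\qquad L=1+n/K^2,\qquad D=\lfloor\ell/(104Q)\rfloor.
\]
Far enough along the sequence, $1\le D\le K/52$ and $\gamma\le e^{-12D}$. Moreover, $D\to\infty$ and $L=o(D)$. Below, $r$ and $r'$ denote Farey fractions of order $K$, so that $\phi_r\in\Phi_k$.

\paragraph{Step 1: Incentives.} The vector $G'(r)$ is a positive multiple of the sum, over the voters, of the change in the outcome distribution caused by reporting $P'$ instead of $P$ under the belief $\phi_r$. Hence $u\cdot G'(r)\le0$ for every $\gamma$-coarse $u$ consistent with $P$, and $u\cdot G'(r)\ge0$ for every $\gamma$-coarse $u$ consistent with $P'$.

Let $u_0$ take values in $\{\frac1{m+1},\dots,\frac{m-1}{m+1}\}$, tie $a$ with $b$, and otherwise decrease along $P$. Let $\eta=1/(4(m+1))$ and $\gamma<\gamma'\le\eta$. For $u\in\{u_0,u_0+\eta\one_z\}$, the functions $u-\gamma'\one_b$ and $u+\gamma'\one_b$ are $\gamma$-coarse and consistent with $P$ and $P'$, respectively. So $|u\cdot G'(r)|\le\gamma'G_b'(r)$. Subtracting the two choices of $u$ and letting $\gamma'\downarrow\gamma$, we get
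\begin{equation}\label{eq:inc}
G_b'(r)\ge0,\qquad|G_z'(r)|\le(2\gamma/\eta)\,G_b'(r).
\end{equation}

\paragraph{Step 2: Smoothness.} For real $t$ in a fixed neighborhood of $[0,1]$, all masses of $\phi_t$ are bounded below. Therefore $\sum_{R\in\P}|\phi_{t+iy}(R)|\le1+O(y^2)$ for real $y$, and every coordinate of $G$ satisfies
\begin{equation}\label{eq:growth}
|G_\bullet(t+iy)|\le\Big(\sum_{R\in\P}|\phi_{t+iy}(R)|\Big)^n\le e^{O(ny^2)}.
\end{equation}
Cauchy's estimate with radius $\Theta(n^{-1/2})$ gives $G_\bullet'''=O(n^{3/2})$ on $[0,1]$. On a gap $[r,r']$ of length $g$, the trapezoid rule then gives
\begin{equation}\label{eq:trap}
G_\bullet(r')-G_\bullet(r)=\tfrac g2\big(G_\bullet'(r)+G_\bullet'(r')\big)+O\big(L^{3/2}(Kg)^3\big).
\end{equation}
Sum this over all gaps for the coordinate $b$. Using $G_b(1)-G_b(0)\le1$, Lemma~\ref{lem:farey}, and \eqref{eq:inc}, we obtain
\begin{equation}\label{eq:sum}
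\sum_{\text{gaps}}\tfrac g2\big(|G_z'(r)|+|G_z'(r')|\big)=O(\gamma L^{3/2}).
\end{equation}
Since $g\ge K^{-2}$, it follows that $\sum_r|G_z'(r)|=O(\gamma L^{3/2}K^2)$.

\paragraph{Step 3: A bound for every gap.} Place the gap in an interval $I\subseteq[0,1]$ of length $40/K$. By Lemma~\ref{lem:farey} and Markov's inequality, at least $K/26$ Farey fractions in $I$ satisfy $|G_z'(r)|=O(\gamma L^{3/2}K)$. Taking every $\lfloor K/(26D)\rfloor$th one, we find $D$ such fractions $r_1,\dots,r_D$ with $|r_i-r_j|\ge|i-j|/(52DK)$.

Interpolate $G_z'$ at these points. On $I$, the absolute values of the Lagrange basis polynomials sum to at most
\[
\sum_{i=1}^D\frac{(2080D)^{D-1}}{(i-1)!\,(D-i)!}\le(4160e)^D\le e^{10D}.
\]
The interpolation error is at most $|I|^D\max_I|G_z^{(D+1)}|/D!$. By \eqref{eq:growth} and Cauchy's estimate with radius $40e^3/K$, this is at most $K(D+1)e^{-3D+O(L)}$. Since $\gamma\le e^{-12D}$ and $L=o(D)$, we conclude that $|G_z'|=O(Ke^{-D})$ on $I$. As $g\le1/K$, the function $G_z$ changes by $O(e^{-D})$ across the gap.

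\paragraph{Step 4: Summing over the gaps.} By \eqref{eq:trap} and Step 3, the change of $G_z$ across a gap is at most the corresponding term of \eqref{eq:sum} plus a constant times
\[
\min\{e^{-D},\,L^{3/2}(Kg)^3\}\le e^{-D/6}L^{5/4}(Kg)^{5/2}.
\]
By Lemma~\ref{lem:farey}, $|G_z(1)-G_z(0)|=O(\gamma L^{3/2}+e^{-D/6}L^{5/4})$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:responsive}]
We first recall Gibbard's argument for pairwise isolation \cite{Gib77}. Suppose one voter swaps an adjacent pair $\{a,b\}$ and another swaps a different adjacent pair $\{a',b'\}$. The mixed second difference of $w$ is a multiple of both $\one_a-\one_b$ and $\one_{a'}-\one_{b'}$, so it is zero. Two rankings that agree on $a$ versus $b$ are connected by adjacent swaps of other pairs. So the effect of swapping $a$ and $b$ depends on the other ballots only through how they compare $a$ with $b$.

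For a ranking $P$ with $a$ directly above $b$, let $d_P(j)$ be the probability moved from $a$ to $b$ when a voter with ballot $P$ swaps them, and $j$ other voters prefer $b$ to $a$. This is well defined by anonymity. Letting two voters swap in either order gives $d_P(j)+d_Q(j+1)=d_Q(j)+d_P(j+1)$. So $d_P(j)-d_Q(j)$ does not depend on $j$.

Fix three candidates $a,b,z$. Write $abz$ for the ranking that starts with these three and lists the others in the fixed order. With exponents counting ballots, define
\[
\Psi(j)=w_a\big((abz)^{N-j},(baz)^j\big)+w_b\big((zab)^{N-j},(zba)^j\big).
\]
Then $\Psi(j+1)-\Psi(j)=d_{zab}(j)-d_{abz}(j)$ is constant, so $\Psi(s)=(1-\frac sN)\Psi(0)+\frac sN\Psi(N)$.

Average this identity over the six ways of naming the three candidates. Let $\omega_i$ be the average, over the six corresponding profiles of identical ballots, of the probability of the $i$th-ranked candidate. The average of $\Psi(s)$ is
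\[
\Big(1-\frac sN\Big)(\omega_1+\omega_3)+\frac{2s}N\,\omega_2\le1-\frac sN,
\]
because $\omega_1+\omega_2+\omega_3\le1$ and $s\le N/3$. For some naming, therefore, $w_a((abz)^{N-s},(baz)^s)\le\Psi(s)\le1-s/N$.
\end{proof}

\end{document}
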